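\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Flat structure for non-regular generalized Okubo systems\\ and the first Painlev\'e equation}
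\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a flat structure from any generalized Okubo system whose Laplace transform is irreducible, without assuming regularity or non-resonance. Its underlying manifold is the complement of a hypersurface in the product of the full space of isomonodromic times and a space of gauge parameters. We also show that every solution to the first Painlev\'e equation PI corresponds to a regular solution to the seven-dimensional extended WDVV equation. Seven is the least possible dimension, even if M\"obius transformations, rank one twists and Fourier--Laplace transformations are applied to the linear problem. Thus the four-dimensional treatment of PVI--PII by Kawakami and Mano extends to all six Painlev\'e equations in dimension seven and, in this sense, in no smaller dimension.
\end{abstract}

\section{Introduction}

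Flat structures first appeared in K.~Saito's work on singularities and finite reflection groups \cite{Sai}. B.~Dubrovin \cite{Du} made them part of the theory of Frobenius manifolds, and related three-dimensional semisimple Frobenius manifolds to a one-parameter family of the sixth Painlev\'e equation. Dropping the metric leads to C.~Sabbah's Saito structure (without metric) \cite{Sab}, which we call a Saito structure or a flat structure. In the equivalent language of bi-flat $F$-manifolds, A.~Arsie and P.~Lorenzoni \cite{Lo,AL} obtained PVI, PV and PIV from three-dimensional structures of this kind.

On the side of linear differential equations, the relevant object is a generalized Okubo system \cite{Kaw}
\begin{equation}\label{eq:okubo}
 (\xi-T)\frac{dY}{d\xi}=-BY,
\end{equation}
where $T$ and $B$ are constant $N\times N$ matrices. Extending the semisimple theory of M.~Kato, T.~Mano and J.~Sekiguchi \cite{KMS}, H.~Kawakami and T.~Mano \cite[Theorem 3.12]{KM} put a Saito structure on the deformation space of \eqref{eq:okubo} under three hypotheses. The matrix $T$ must be \emph{regular}, that is, have one Jordan block for each eigenvalue. The matrix $B$ must be diagonal and non-resonant. Finally, a certain Jacobian must not vanish. They deduced that generic solutions to PVI--PII correspond to solutions to the four-dimensional extended WDVV equation \cite[Theorem 5.4]{KM}. The equation PI was left out, because the system of rank seven which they attach to it is not regular. The survey \cite{DH2} records the same list of equations. It also describes two obstructions to constructing flat structures in general, namely Birkhoff's problem and the existence of a primitive eigenvector. We know of no later treatment of PI, or of non-regular systems in general.

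In this paper we allow gauge transformations of the given system, and obtain three results.

First, all three hypotheses can be replaced by the irreducibility of the Laplace transform of \eqref{eq:okubo} (Theorem~\ref{thm:main}). Let $U$ be the local space of all isomonodromic times, those of ramified irregular singularities included, and let $d=\dim U$. For any eigenvector of $B$ we obtain a Saito structure on the complement of a hypersurface in $U\times\C^{N-d}$. The matrix $B$ is unchanged, the chosen eigenvector is the unit, and the second factor acts by gauge transformations. Irreducibility cannot be omitted.

Second, every solution to PI comes from a \emph{regular} seven-dimensional Saito structure with non-resonant weights (Theorem~\ref{thm:PI}). We give the initial data explicitly, and we give conditions on a potential vector field under which it is governed by PI.

Third, we settle whether PI can be added to the four-dimensional picture. It cannot: no Saito structure of dimension less than seven, regular or not, realizes the linear problem of PI up to the operations of the Katz--Deligne--Arinkin theory (Theorem~\ref{thm:seven}).

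Several ideas are borrowed. The passage from a primitive section to a Saito structure is that of \cite[Chapter VII]{Sab}. Replacing regularity by cyclicity over a larger commutative algebra is the point of the unfolding theorem of C.~Hertling and Y.~Manin \cite{HM}. Lemma~\ref{lem:opp} adapts the observation of G.~Segal and G.~Wilson \cite{SW} that the first flow moves a point of the Grassmannian into the big cell, and A.~Bolibrukh's use of irreducibility to bound gaps between exponents \cite{Bo}. Lemma~\ref{lem:P} is a special case of the transformation rules for levels studied by K.~Hiroe \cite{Hi} and J.~Dou\c{c}ot \cite{Do}.

The paper is organized as follows. In Section~\ref{sec:okubo} we describe the isomonodromic times of \eqref{eq:okubo} and show that they give rise to a commutative algebra. Section~\ref{sec:saito} recalls Saito structures and proves the general existence theorem. Section~\ref{sec:PI}, which does not depend on that theorem, deals with PI. In Section~\ref{sec:unified} we treat the six equations together and prove the lower bound. Appendix~\ref{app} contains the proof of Lemma~\ref{lem:P}.

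\section{Generalized Okubo system and its deformations}\label{sec:okubo}

Let $T$ and $B$ be arbitrary. The substitution $\partial_\xi=1/z$, $\xi=z^2\partial_z$ turns \eqref{eq:okubo} into a meromorphic connection on $\PP^1$ with poles at $z=0,\infty$. After multiplying the frame by $z^{-1}$, it is given on row vectors $\eta$ by
\begin{equation}\label{eq:birk}
 \nabla\eta=d\eta+\eta\Bigl(\frac{T}{z}-B\Bigr)\frac{dz}{z}.
\end{equation}
We denote it by $\cM$ and call it the \emph{Laplace transform} of \eqref{eq:okubo}. It is \emph{irreducible} if it has no proper non-zero subconnection over $\C(z)$.

Following \cite{KM}, an \emph{extended generalized Okubo system} on a manifold $M$ is a triple $(T,\Omega,B)$ of a matrix function, a matrix of $1$-forms and a constant matrix such that
\begin{equation}\label{eq:int}
 [T,\Omega]=0,\quad \Omega\wedge\Omega=0,\quad dT+\Omega+[\Omega,B]=0,\quad d\Omega=0 .
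\end{equation}
These equations express the integrability of
\begin{equation}\label{eq:extbirk}
 \nabla\eta=d\eta+\eta\Bigl(\frac{\Omega}{z}+\Bigl(\frac{T}{z}-B\Bigr)\frac{dz}{z}\Bigr),
\end{equation}
and they imply that of $dY=-(\xi-T)^{-1}(d\xi+\Omega)BY$.

Put $K=\C((z))$. By the Levelt--Turrittin theorem (see \cite{Sab2}), the completion of $\cM$ at $z=0$ can be identified with
\[
 F=\prod_{i\in I}\C((s_i)),\qquad s_i^{n_i}=z,\qquad \sum_{i} n_i=N,
\]
in such a way that
\[
 z\nabla_z=z\partial_z+z\phi'+\alpha+\nu,\qquad \phi'=d\phi/dz .
\]
Here $\phi=(\phi_i)$ and $\alpha=(\alpha_i)$ act by multiplication, $\alpha_i\in\C$, and $\phi_i\in s_i^{-1}\C[s_i^{-1}]$ generates $\C((s_i))$ over $K$. The nilpotent operator $\nu$ is a sum of Jordan chains. For certain pairs $i\to j$, whose members have the same $n,\phi,\alpha$, it maps the $i$-th factor identically onto the $j$-th, and it kills the last factor of each chain.

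Put $R=\prod_i\C[[s_i]]$. Since the pole of \eqref{eq:birk} has order at most two, $z\phi\in R$. We divide $I$ into \emph{blocks} $I_1,\dots,I_r$ according to the constant term of $z\phi_i$. The blocks correspond to the eigenvalues of $T$.

Let $\Sigma$ be the set of the $N$ homomorphisms of $K$-algebras $\sigma:f\mapsto f^\sigma$ from $F$ to the field of Puiseux series. Let $\val$ be the valuation with $\val z=1$. We define
\begin{align*}
 \fg&=\bigl\{f\in z^{-1}R:\ \val(f^\sigma-f^{\sigma'})\ge\min\{0,\val(\phi^\sigma-\phi^{\sigma'})\}\text{ for all }\sigma,\sigma'\bigr\},\\
 \TT&=\fg\cap\prod_i s_i^{-1}\C[s_i^{-1}],\qquad d=\dim\TT,\qquad \cA=z\fg .
\end{align*}
Then $\fg=\TT\oplus R$ and $\phi\in\TT$. The elements $\phi+f$, with $f\in\TT$ small, are exactly the nearby polar parts in $z^{-1}R$ for which no $\val(\phi^\sigma-\phi^{\sigma'})$ changes. These are the admissible deformations (cf.\ \cite{BDR}) that keep the pole of order at most two. So $\TT$ is the full space of isomonodromic times of \eqref{eq:birk}.

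\begin{lemma}\label{lem:alg}
The following assertions hold.
\begin{enumerate}
\item[{\rm(i)}] $\cA$ is a subalgebra of $R$. It contains $zR$, and it contains $z^2f'$ for every $f\in\TT$.
\item[{\rm(ii)}] $\cA$ is a product of local algebras, one for each block. Its maximal ideals are
\[
 \fm_k=\{a\in\cA: a_i(0)=0\text{ for }i\in I_k\},\qquad 1\le k\le r .
\]
\item[{\rm(iii)}] For $i\in I_k$ there is $X_i\in\TT$ whose $i$-th component is $s_i^{-1}$ and whose components are all constant multiples of $z^{-1/n_i}$. Its $j$-th component vanishes unless $j\in I_k$ and $n_i\mid n_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\cA$ is defined inside $R$ by lower bounds on $\val(a^\sigma-a^{\sigma'})$. Such bounds are preserved by products and by $z\partial_z$, and here they are at most $1$. This gives (i). The bound is $0$ if $\sigma,\sigma'$ belong to different blocks, and positive otherwise. This gives (ii).

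For (iii), note that distinct $\sigma,\sigma'$ belonging to the $i$-th factor satisfy $\val(\phi^\sigma-\phi^{\sigma'})\le-1/n_i$. Hence for $\sigma'\in\Sigma$ there is at most one $\sigma$ belonging to the $i$-th factor with $\val(\phi^{\sigma'}-\phi^{\sigma})>-1/n_i$. Put $X_i^{\sigma'}=(s_i^{-1})^\sigma$ if it exists, and $X_i^{\sigma'}=0$ otherwise. This rule is Galois equivariant, so it defines $X_i\in F$. If $X_i^{\sigma'}\ne X_i^{\sigma''}$, then
\[
 \val(\phi^{\sigma'}-\phi^{\sigma''})\le-1/n_i=\val(X_i^{\sigma'}-X_i^{\sigma''}).
\]
Thus $X_i\in\TT$. The remaining claims follow from the definition.
\end{proof}

We use the existence of isomonodromic deformations in the following form.

\begin{proposition}\label{prop:iso}
There are a polydisc $U\subset\TT$ centered at $0$ and an integrable meromorphic connection $\cM_U=(\cM_f)_{f\in U}$ on $\PP^1\times U$, with $\cM_0=\cM$, having the following properties. Off $z=0$ it is the pull-back of $\cM$. Its completion along $z=0$ is $F$, with coefficients holomorphic on $U$ and with the connection
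\[
 d+d(\phi+f)+(\alpha+\nu)\frac{dz}{z}.
\]
Its Stokes structure is constant. In particular, if $\cM$ is irreducible, so is every $\cM_f$.
\end{proposition}

For unramified $\phi$ this is the classification of connections with a given good formal model and the local constancy of the Stokes sheaf \cite[Chapter II, \S6]{Sab}. The extension is unique, so the ramified case follows by descent along a covering $z=s^n$. See \cite[Chapter 4]{Mo} for a general treatment.

Note that for $X\in\TT$, regarded as a constant vector field on $U$, we have
\begin{equation}\label{eq:nablaX}
 \nabla_X=\partial_X+X\quad\text{on }F .
\end{equation}

\section{Saito structure}\label{sec:saito}

\subsection{Primitive sections and the extended WDVV equation}

A \emph{Saito structure} on $M$ consists of a flat torsion-free connection $D$ on $TM$, a commutative associative product $\star$ with horizontal unit $e$, and a vector field $E$. One requires that, in a horizontal frame, the matrices $\Omega_X,T,B$ of $X\star$, $-E\star$, $DE$ form an extended generalized Okubo system. As in \cite{KM}, they act on row vectors. The structure is \emph{regular} if $T$ is regular.

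\begin{lemma}[{\cite[Chapter VII, \S3]{Sab}}]\label{lem:prim}
Let $(T,\Omega,B)$ satisfy \eqref{eq:int} on a manifold $M$ of dimension $N$, and let $vB=\lambda_0v$. Suppose that $v$ is \emph{primitive}, that is, $X\mapsto v\Omega_X$ is an isomorphism $T_mM\to\C^N$ at every point $m$. Then this isomorphism defines a Saito structure on $M$, in which
\[
 \Omega_{X\star Y}=\Omega_X\Omega_Y,\qquad e=v,\qquad E=-vT,\qquad DE=B+1-\lambda_0 .
\]
\end{lemma}

Suppose that $DE=\diag(w_1,\dots,w_N)$ and $e=\partial_N$ in flat coordinates $t_1,\dots,t_N$, where $\partial_i=\partial/\partial t_i$, and that $w_i-w_j\notin\Z\setminus\{0\}$. Then $w_N=1$. Such Saito structures correspond to solutions $\vec g=(g_1,\dots,g_N)$, called potential vector fields, to the \emph{extended WDVV equation}
\begin{equation}\label{eq:WDVV}
\begin{gathered}
 \sum_m\partial_k\partial_ig_m\,\partial_l\partial_mg_j=\sum_m\partial_l\partial_ig_m\,\partial_k\partial_mg_j,\\
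 \partial_N\partial_ig_j=\delta_{ij},\qquad \sum_kw_kt_k\partial_kg_j=(1+w_j)g_j .
\end{gathered}
\end{equation}
The correspondence is $T_{ij}=-(1+w_j-w_i)\partial_ig_j$ and $\Omega_{ij}=d(\partial_ig_j)$; see \cite[\S3.1]{KM}. It makes no use of regularity.

\subsection{Saito structure on the space of all isomonodromic times}

In this subsection $\cM$ is irreducible, and $v\neq0$ is a row vector with $vB=\lambda_0v$. Near $z=\infty$ we always use the trivialization \eqref{eq:birk}. We look for a suitable lattice at $z=0$.

Let $W_f$ be the space of meromorphic sections of $\cM_f$ which are holomorphic off $z=0$ and vanish at $\infty$. Put
\[
 W'_f=\{w\in zW_f:\ w(\infty)\in\C v\}.
\]
Expansion at $z=0$ embeds both spaces in $F$. A $\C[[z]]$-lattice $L\subset F$ determines a vector bundle $\mathcal E_f(L)$ on $\PP^1$. This bundle is trivial if and only if $F=W_f\oplus L$, since $W_f\cap L$ and $F/(W_f+L)$ are the cohomology groups of $\mathcal E_f(L)(-1)$. In the same way, $F=W'_f\oplus L$ expresses the triviality of the bundle obtained by enlarging the lattice at $\infty$ in the direction of $v$.

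Choose a polydisc $U'\subset U$, not necessarily containing $0$, over which $\mathcal E_f(R)$ has constant splitting type and splits holomorphically in $f$. Then $W_f$ has a $\C[z^{-1}]$-basis $w_1,\dots,w_N$ which is holomorphic in $f\in U'$ and is also a $K$-basis of $F$. Let $\K$ be the field of meromorphic functions on $U'$, and put
\[
 F_\K=\prod_i\K((s_i)),\qquad R_\K=\prod_i\K[[s_i]],\qquad W_\K=\bigoplus_a\K[z^{-1}]w_a .
\]
The space $W_\K$ is stable under $z\nabla_z$ and all $\nabla_X$, because the connection is a pull-back near $\infty$ and is logarithmic there. It is complementary to the lattice $\bigoplus_a z\K[[z]]w_a$. For $\mu\in\Z^I$ we write $s^\mu=(s_i^{\mu_i})_i$.

\begin{lemma}\label{lem:opp}
There is $\mu\in\Z^I$ such that $F_\K=W_\K\oplus s^\mu R_\K$, and such that $\mu_i-\mu_j\ge n_i$ whenever $i\to j$.
\end{lemma}

\begin{proof}
Choose real numbers $c_i$ with pairwise irrational differences, such that $c_j\ge c_i+2N+1$ whenever $i\to j$. Give the monomial $s_i^m$ of the $i$-th factor the order $m/n_i+c_i$. Distinct monomials have distinct orders. The leading monomial of an element of $F_\K$ is its monomial of least order, and this defines the order of the element.

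Let $\mathcal S$ be the set of leading monomials of non-zero elements of $W_\K$. Since $W_\K$ is complementary to a lattice, $\mathcal S$ contains all monomials of sufficiently small order and none of sufficiently large order. By successive subtraction, the series involving no monomial of $\mathcal S$ form a complement to $W_\K$.

Suppose that $w\in W_\K$ has leading monomial $s_i^m$. The operator $\partial_{X_i}$ does not lower orders. Multiplication by $X_i$ either kills a monomial or lowers its order by exactly $1/n_i$. By \eqref{eq:nablaX}, the element $\nabla_{X_i}w\in W_\K$ therefore has leading monomial $s_i^{m-1}$. Hence $\mathcal S=\{s_i^m:m<\mu_i\}$ for some $\mu$, which proves the first claim.

Put $\rho_i=\mu_i/n_i+c_i$. For $\mu_i-n_i\le m<\mu_i$ choose $w_{i,m}\in W_\K$ with leading monomial $s_i^m$. Its order lies in $[\rho_i-1,\rho_i)$. The leading monomials of the $z^{-l}w_{i,m}$, $l\ge0$, run through $\mathcal S$ once. So every $w\in W_\K$ is a linear combination of those $z^{-l}w_{i,m}$ whose order is at least that of $w$.

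Suppose that $I$ is the union of non-empty sets $I'$ and $I''$, with $\rho_i\ge\rho+2$ on $I'$ and $\rho_i\le\rho$ on $I''$ for some $\rho$. The operator $z\nabla_z$ lowers orders by at most $1$, because $z(\phi+f)\in R$ and $\nu$ raises orders. For $i\in I'$ the element $z\nabla_zw_{i,m}$ thus has order at least $\rho$, and its expansion involves no index of $I''$. Then the $w_{i,m}$ with $i\in I'$ span a proper subconnection of $\cM_f$ for generic $f$, which is impossible.

Consequently $|\rho_i-\rho_j|<2N$ for all $i,j$. If $i\to j$, we obtain
\[
 (\mu_i-\mu_j)/n_i=\rho_i-\rho_j+c_j-c_i>1 .\qedhere
\]
\end{proof}

By this lemma there is a unique $\omega\in zW_\K\cap s^\mu R_\K$ with $\omega(\infty)=v$.

\begin{lemma}\label{lem:lead}
Each block $I_k$ contains an index $i$ such that the coefficient of $s_i^{\mu_i}$ in $\omega$ is not zero.
\end{lemma}

\begin{proof}
Suppose that this fails for $I_k$. Take $i\in I_k$ with $n_i$ maximal, and put $X=X_i$. By Lemma~\ref{lem:alg}, the support $J$ of $X$ lies in $I_k$, and for $j\in J$ the $j$-th component of $X$ is a non-zero multiple of $s_j^{-1}$. Hence $\nabla_X\omega=\partial_X\omega+X\omega$ lies in $s^\mu R_\K$. It also lies in $W_\K$, because $\omega(\infty)$ is constant. So $\partial_X\omega=-X\omega$. Comparing lowest terms, we get $\omega_j=0$ for all $j\in J$.

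Since $X\in\TT$, the set $J$ is a union of Jordan chains. Therefore the rational sections of $\cM_f$ whose expansions vanish on $J$ form a subconnection. It is proper, since rational sections span $F$ over $K$. For generic $f$ it contains $\omega\ne0$. This contradicts irreducibility.
\end{proof}

Fix such an index $i_k$ in each block, and let $\varepsilon_k\in\Z^I$ be the corresponding unit vector. We regard subspaces between $zR$ and $R$ as points of Grassmannians of $R/zR$.

\begin{lemma}\label{lem:degen}
There is $\kappa\in\Z^I$, with $0\le\kappa_i\le n_i$, such that $(s^\kappa R;\,s^{\kappa+\varepsilon_1}R,\dots,s^{\kappa+\varepsilon_r}R)$ lies in the closure of the $R^\times$-orbit of $(\cA;\fm_1,\dots,\fm_r)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:alg}(ii) we may assume that there is one block. Write $i=i_1$ and $\fm=\fm_1$. We work modulo $zR$, and let $\mathrm{pr}$ be the projection onto the $i$-th factor. Multiply by the unit which equals $1$ in the $i$-th factor and $\epsilon$ in the others, and let $\epsilon\to0$. Since $Q=\cA\cap\ker\mathrm{pr}$ is contained in $\fm$, the pair $(\cA,\fm)$ tends to
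\[
 (\mathrm{pr}\,\cA\oplus Q,\ \mathrm{pr}\,\fm\oplus Q).
\]
Every pair in the orbit closure of this limit has the form $(P\oplus Q',P'\oplus Q')$, where $P'$ is a hyperplane in a subspace $P$ of the $i$-th factor and $Q'\subset\ker\mathrm{pr}$. By Borel's fixed point theorem, the connected commutative group $(R/zR)^\times$ fixes one of these pairs. The units span $R/zR$, so a fixed subspace is an ideal. The fixed pair therefore has the stated form.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ and $B$ be any $N\times N$ matrices for which $\cM$ is irreducible, and let $vB=\lambda_0v$ with $v\ne0$. Then there are a subset $\Theta\subset U\times\C^{N-d}$, which is empty or an analytic hypersurface, and an extended generalized Okubo system on $M=(U\times\C^{N-d})\setminus\Theta$, with the same matrix $B$, such that the following hold.
\begin{enumerate}
\item[{\rm(i)}] As a meromorphic connection, \eqref{eq:extbirk} is the pull-back of the isomonodromic deformation $\cM_U$ by the projection $M\to U$.
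\item[{\rm(ii)}] The vector $v$ is primitive. Hence $M$ carries a Saito structure with $DE=B+1-\lambda_0$.
\item[{\rm(iii)}] The product $\star$ is constant in the linear coordinates of $U\times\C^{N-d}$, and the tangent algebra is $\cA/z\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a lattice $L$ and sublattices $L_1,\dots,L_r$ of codimension one, consider the condition
\begin{equation}\label{eq:open}
 F=W_f\oplus L=W'_f\oplus L_k\qquad(1\le k\le r).
\end{equation}
It says that $\mathcal E_f(L)$ is trivial, and that its global section with value $v$ at $\infty$ lies in no $L_k$. The decomposition in Lemma~\ref{lem:opp} amounts to the non-vanishing of a finite determinant, so it specializes to generic $f\in U'$. By Lemma~\ref{lem:lead}, condition \eqref{eq:open} then holds at some point $f_0$ for $L=s^\mu R$ and $L_k=s^{\mu+\varepsilon_k}R$. It is an open condition. By Lemma~\ref{lem:degen}, it also holds at $f_0$ for $L=\chi_0\cA$ and $L_k=\chi_0\fm_k$, with some $\chi_0\in s^{\mu-\kappa}R^\times$.

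Choose a linear complement $H$ to $\cA$ in $R$. Then $\fg=\TT\oplus H\oplus\cA$, so that
\begin{equation}\label{eq:KS}
 \TT\oplus H\longrightarrow\cA/z\cA,\qquad X\longmapsto zX
\end{equation}
is an isomorphism. In particular $\dim H=N-d$. Over $(f,h)\in U\times H$ we take the connection $\cM_f$ and the lattices
\[
 L=\chi\cA,\qquad L_k=\chi\fm_k,\qquad\text{where }\chi=\chi_0e^h .
\]
Let $\Theta$ be the set where \eqref{eq:open} fails. It is the union of the non-triviality loci of $r+1$ families of bundles on $\PP^1$, all of which are trivial at $(f_0,0)$. Hence it is empty or a hypersurface \cite[Chapter I, \S5]{Sab}.

Let $a$ be a holomorphic function with values in $\cA$, and let $X\in\TT\oplus H$. Then
\begin{align}
 z^2\nabla_z(\chi a)&=\chi\Bigl(z^2(\phi+f)'a+z\bigl(za'+z\chi'\chi^{-1}a+\alpha a+\chi^{-1}\nu\chi a\bigr)\Bigr),\label{eq:theta}\\
 z\nabla_X(\chi a)&=\chi\,\bigl(z\partial_Xa+zXa\bigr).\label{eq:higgs}
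\end{align}
If $i\to j$, then $\mu_i-\kappa_i\ge\mu_j-\kappa_j$ by Lemmas~\ref{lem:opp} and~\ref{lem:degen}. Hence $\chi^{-1}\nu\chi$ preserves $R$. By Lemma~\ref{lem:alg}(i), both operators preserve $L$.

On $M$ the bundle is trivial. Take its global frame which agrees with the given frame at $z=\infty$. In this frame $\nabla_z$ has a pole of order at most two at $0$ and the original logarithmic pole at $\infty$. The matrix of $\nabla_X$ has at most a simple pole at $0$ and vanishes at $\infty$. So the connection has the form \eqref{eq:extbirk} with the original $B$. This proves (i).

Identify the fiber at $z=0$ with $\cA/z\cA$ by means of $\chi$. By \eqref{eq:higgs}, $\Omega_X$ becomes multiplication by $zX$. By \eqref{eq:open}, $v$ becomes an element outside all the $\fm_k$, that is, a unit. Since \eqref{eq:KS} is an isomorphism, $v$ is primitive. Now (ii) and (iii) follow from Lemma~\ref{lem:prim}.
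\end{proof}

If $B$ is diagonalizable and non-resonant, the theorem yields a solution to \eqref{eq:WDVV}. The proof never uses the original lattice at $z=0$. So it applies to every irreducible connection with slopes at most $1$ at $0$, a logarithmic pole at $\infty$ and no other singularity.

\begin{remark}
Irreducibility cannot be omitted. Take $T=\diag(0,1)$ and $B=\diag(0,1/2)$. Every $z^2\nabla_z$-stable lattice at $0$ and every logarithmic lattice at $\infty$ is compatible with the decomposition of $\cM_f$ into two summands. Hence $T,\Omega,B$ are simultaneously diagonalizable in any form \eqref{eq:extbirk} of the deformation, and no eigenvector of $B$ is primitive.
\end{remark}

\begin{remark}
The structure in Theorem~\ref{thm:main} need not be regular. If $T$ is diagonalizable with eigenvalues of multiplicities $m_1,\dots,m_r$, then $d=r$. The $k$-th factor of the tangent algebra is the sum of $\C$ and an ideal of square zero and dimension $m_k-1$. In this way the theorem covers Okubo systems of arbitrary spectral type.
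\end{remark}

\section{Potential vector fields associated with solutions to PI}\label{sec:PI}

We write PI as the system
\begin{equation}\label{eq:PI}
 \frac{dq}{d\tau}=2p,\qquad \frac{dp}{d\tau}=3q^2+\tau .
\end{equation}
It is the integrability condition of $d\Psi=(A\,dy+A_1\,d\tau)\Psi$, where
\begin{equation}\label{eq:lax}
 A=\begin{pmatrix}-p&y^2+qy+q^2+\tau\\ y-q&p\end{pmatrix},\qquad
 A_1=\begin{pmatrix}0&y+2q\\1&0\end{pmatrix}.
\end{equation}
Note that $-\det A=y^3+\tau y+p^2-q^3-\tau q$. The generalized Okubo system derived from $A$ in \cite[\S4]{KM} has Jordan type $(4,3)$. We shall see that a polynomial gauge transformation changes this type to $(7)$.

Fix $\lambda\in\C\setminus\Z$, and consider \eqref{eq:WDVV} with
\begin{equation}\label{eq:weights}
 N=7,\qquad w_1=w_2=1+\lambda,\qquad w_3=\dots=w_7=1 .
\end{equation}
We take $B=\diag(w_1,\dots,w_7)-1=\lambda\iota\pi$, where $\iota:\C^2\to\C^7$ and $\pi:\C^7\to\C^2$ are the inclusion and the projection for the first two coordinates. Put $u=\frac17\tr T$ and $S=T-u$. We impose the additional condition
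\begin{equation}\label{eq:cond}
 S^7=0,\qquad S^6\ne0,\qquad \tr(BS^k)=0\quad(1\le k\le6).
\end{equation}

\begin{lemma}\label{lem:prop}
If \eqref{eq:cond} holds at a point, then it holds in a neighborhood.
\end{lemma}

\begin{proof}
Near the point $S$ is regular, so $\Omega'=\Omega+du$ can be written as $\sum_{j=0}^6\omega_jS^j$ with holomorphic $1$-forms $\omega_j$. By \eqref{eq:int} we have $dS=-\Omega'-[\Omega',B]$ and $\tr\Omega'=0$. For $C=1$ and for $C=B$ it follows that
\[
 d\tr(CS^k)=-k\tr(CS^{k-1}\Omega'),
\]
since the commutator terms cancel by cyclicity of the trace.

Let $\mathcal J$ be the ideal of germs generated by all $\tr S^k$ and $\tr(BS^k)$ with $k\ge1$. The coefficients of $\omega_0$ lie in $\mathcal J$, because $\tr\Omega'=0$. So $\mathcal J$ is stable under all derivations. Its elements vanish at the given point, and hence $\mathcal J=0$.
\end{proof}

Assume \eqref{eq:cond}. The vector $Z=\pi Y$ satisfies the integrable system
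\begin{equation}\label{eq:Z}
 dZ=-\lambda\pi(\xi-T)^{-1}(d\xi+\Omega)\iota\,Z .
\end{equation}
With $x=1/(\xi-u)$ and $Z=x^\lambda\tilde Z$, it becomes
\begin{equation}\label{eq:Zt}
\begin{gathered}
 d\tilde Z=\Bigl(\tilde A\,dx-\lambda\sum_{k=0}^6x^{k+1}\pi S^k(du+\Omega)\iota\Bigr)\tilde Z,\\
 \tilde A=\lambda\sum_{k=1}^6x^{k-1}\pi S^k\iota .
\end{gathered}
\end{equation}
The matrix $\tilde A$ is traceless, of degree at most $5$. By Jacobi's formula for the minors of an inverse matrix,
\[
 \det\bigl(\lambda\pi(\xi-T)^{-1}\iota\bigr)=\lambda^2x^2+x^4\det\tilde A
\]
has a pole of order at most $7$ at $\xi=u$. Thus $\deg\det\tilde A\le3$.

We now simplify $\tilde A$ by Euclidean division, as in the reduction of binary quadratic forms. Write $(a,b,c)$ for $\bigl(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\bigr)$, and put $\Delta=a^2+bc$. For a polynomial $\ell$ let
\[
 G_+(\ell)=\begin{pmatrix}1&\ell\\0&1\end{pmatrix},\qquad G_-(\ell)=\begin{pmatrix}1&0\\\ell&1\end{pmatrix}.
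\]
The gauge transformation $\tilde A\mapsto G^{-1}\tilde AG-G^{-1}G'$, where now $'=\partial_x$, acts as follows:
\begin{align*}
 G_+(\ell):&\quad (a,b,c)\mapsto(a-\ell c,\ b+2a\ell-c\ell^2-\ell',\ c), & \Delta&\mapsto\Delta-\ell'c,\\
 G_-(\ell):&\quad (a,b,c)\mapsto(a+\ell b,\ b,\ c-2a\ell-b\ell^2-\ell'), & \Delta&\mapsto\Delta-\ell'b .
\end{align*}
Consider the following three steps. The bound $\deg\Delta\le3$ persists throughout.
\begin{enumerate}
\item[(R1)] The coefficient of $x^5$ in $\tilde A$ is nilpotent. Suppose that it is not zero. After a constant conjugation we have $\deg c=5$ and $\deg a\le4$, and therefore $\deg b\le3$. Suppose that $\deg b=3$.
\item[(R2)] Apply $G_-(\ell)$, with $\deg\ell\le1$, so that $\deg a\le2$. Then $\deg c\le1$. Suppose that $\deg c=1$.
\item[(R3)] Apply $G_+(\ell)$, with $\deg\ell\le1$, so that $a$ is constant. Then $\deg b\le2$. Suppose that $\deg b=2$.
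\end{enumerate}
We call a solution satisfying \eqref{eq:cond} \emph{non-degenerate} at a point if the four suppositions hold there. They are open conditions, and under them the steps can be performed holomorphically in the parameters.

After (R3), a substitution $x=\beta_1y+\beta_0$ brings $\Delta$ to the form $y^3+O(y)$. A diagonal conjugation then makes $b$ and $c$ monic. The result is the matrix $A$ of \eqref{eq:lax}, for certain functions $\tau,q,p$. Collecting the factors independent of $y$ on the left, we have altogether
\begin{equation}\label{eq:gauge}
 Z=x^\lambda\,G_0\,G_-(\gamma_1y)\,G_+(\gamma_2y+\gamma_3)\,\Psi,\qquad x=\frac1{\xi-u}=\beta_1y+\beta_0 ,
\end{equation}
where the invertible matrix $G_0$ and the functions $\beta_i,\gamma_i$ do not depend on $y$.

\begin{lemma}\label{lem:lax}
Let $\tau,q,p$ be functions on a manifold, and let $\Xi$ be a traceless matrix of $1$-forms on it which is polynomial in $y$. If $d\Psi=(A\,dy+\Xi)\Psi$ is integrable, then
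\[
 \Xi=A_1d\tau,\qquad dq=2p\,d\tau,\qquad dp=(3q^2+\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
For a tangent vector $X$ we have $XA=\partial_y\Xi_X+[\Xi_X,A]$. A direct computation gives
\[
 \partial_yA_1+[A_1,A]=\bigl(\partial_\tau+2p\,\partial_q+(3q^2+\tau)\partial_p\bigr)A .
\]
Hence $P=\Xi_X-(X\tau)A_1$ satisfies
\begin{equation}\label{eq:Peq}
 \partial_yP+[P,A]=(\epsilon_1\partial_q+\epsilon_2\partial_p)A,
\end{equation}
where $\epsilon_1=Xq-2pX\tau$ and $\epsilon_2=Xp-(3q^2+\tau)X\tau$. It suffices to prove that $P=0$.

Give $y$ the degree $2$, the matrix units $E_{12}$ and $E_{21}$ the degrees $-1$ and $1$, and constant diagonal matrices the degree $0$. The top part of $A$ is $y\Lambda$, of degree $3$, where $\Lambda=yE_{12}+E_{21}$. The right side of \eqref{eq:Peq} has degree at most $1$. If $P\ne0$, its top part has degree at least $-1$, and must therefore commute with $\Lambda$. So it equals $c_0y^j\Lambda$ with $c_0\ne0$ and $j\ge0$. Then $\tr(A\,\partial_yP)$ has leading term $c_0(2j+1)y^{j+1}$. But by \eqref{eq:Peq} this trace equals $-(\epsilon_1\partial_q+\epsilon_2\partial_p)\det A$, which does not depend on $y$. This is a contradiction.
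\end{proof}

\begin{theorem}[Painlev\'e I]\label{thm:PI}
Fix $\lambda\in\C\setminus\Z$. The following two assertions hold.
\begin{enumerate}
\item[{\rm(i)}] Let $\vec g$ be a solution to the extended WDVV equation with the weights \eqref{eq:weights}, which satisfies \eqref{eq:cond} and is non-degenerate at a point. Then $(\tau,u,\beta_0,\beta_1,\gamma_1,\gamma_2,\gamma_3)$ is a coordinate system near that point. The functions $q,p$ depend only on $\tau$ and solve \eqref{eq:PI}. For a suitable normalization of $G_0$, the substitution \eqref{eq:gauge} transforms \eqref{eq:Z} into $d\Psi=(A\,dy+A_1d\tau)\Psi$.
\item[{\rm(ii)}] Every solution to \eqref{eq:PI} arises in this way, near any point at which it is holomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:Zt} and \eqref{eq:gauge}, $\Psi$ satisfies an integrable system $d\Psi=(A\,dy+\Xi)\Psi$ with $\Xi$ polynomial in $y$. The form $\tr\Xi$ is closed and independent of $y$. So we can make it zero by multiplying $G_0$ by a scalar function. Then Lemma~\ref{lem:lax} applies.

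It remains to show that the seven functions are coordinates. Suppose that a tangent vector $X$ annihilates all of them. Then $\Xi_X=0$. By \eqref{eq:gauge}, the $X$-component of the matrix in \eqref{eq:Zt} equals $(XG_0)G_0^{-1}$, and so does not depend on $x$. It vanishes at $x=0$, hence identically. Thus $\pi S^k\Omega_X\iota=0$ for all $k\ge0$. Now $\Omega_X$ is a polynomial in $S$, and $\pi S^6\iota\ne0$ by (R1). It follows that $\Omega_X=0$, and so $X=0$.

(ii) Let $(\tau_0,q_0,p_0)$ be any initial value. Take the corresponding matrix $A$ with $y=x$, and apply first $G_+(x)$ and then $G_-(x)$. The degrees of $(a,b,c)$ become $(2,3,1)$ and then $(4,3,5)$, and $\deg\Delta\le3$. Call the result $\tilde A_0$. The steps (R1)--(R3) undo these two transformations. So $\tilde A_0$ satisfies the four suppositions and reduces to the given $A$.

Next we realize $\tilde A_0$ by matrices of size seven. Put
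\[
 Q(\xi)=\lambda\xi^6+\xi^5\tilde A_0(1/\xi),\qquad V=\C[\xi]/(\xi^7).
\]
Then $\det Q=\lambda^2\xi^{12}-\xi^{10}\Delta(1/\xi)$ vanishes in $V$. The entries $Q_{21}$ and $Q_{22}$ have orders $0$ and $1$ at $\xi=0$. Hence, over $V$,
\[
 Q=\begin{pmatrix}Q_{11}/Q_{21}\\1\end{pmatrix}\begin{pmatrix}Q_{21}&Q_{22}\end{pmatrix}.
\]
Let $T_0$ be multiplication by $\xi$ on $V$. Define $\iota:\C^2\to V$ and $\pi:V\to\C^2$ by
\[
 \iota\begin{pmatrix}y_1\\y_2\end{pmatrix}=Q_{21}y_1+Q_{22}y_2,\qquad
 \pi(f)=\frac1\lambda\,[\xi^6]\begin{pmatrix}fQ_{11}/Q_{21}\\ f\end{pmatrix},
\]
where $[\xi^k]$ denotes the coefficient of $\xi^k$. Then $\lambda\pi T_0^k\iota=[\xi^{6-k}]Q$. This says that
\[
 \pi\iota=1,\qquad \lambda\sum_{k=1}^6x^{k-1}\pi T_0^k\iota=\tilde A_0 .
\]
In particular, $T_0$ and $B=\lambda\iota\pi$ satisfy \eqref{eq:cond}.

Because of the orders of $Q_{21}$ and $Q_{22}$, the element $\xi^6$ is not in the image of $\iota$. Choose a linear form $v$ on $V$ with $v\iota=0$ and $v(\xi^6)\ne0$. Then $vB=0$, and $v,vT_0,\dots,vT_0^6$ are linearly independent. Take a basis of $V=\operatorname{im}\iota\oplus\ker\pi$ in which $\iota,\pi$ are standard and $v=(0,\dots,0,1)$.

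We now use Malgrange's universal deformation (\cite[Chapter VI, \S3]{Sab}, \cite[\S7]{DH1}). For regular $T_0$ and any $B$, it provides a solution to \eqref{eq:int} near $0\in\C^7$ such that $T(0)=T_0$ and $X\mapsto\Omega_X$ is an isomorphism of the tangent space onto $\C[T]$. The vector $v$ is primitive near $0$. Lemma~\ref{lem:prim} gives a regular Saito structure with the weights \eqref{eq:weights}, and hence a solution $\vec g$ to \eqref{eq:WDVV}. It satisfies \eqref{eq:cond} by Lemma~\ref{lem:prop}, and it is non-degenerate at $0$. The solution to \eqref{eq:PI} attached to it in (i) has the initial value $(\tau_0,q_0,p_0)$.
\end{proof}

\section{The six Painlev\'e equations in one system}\label{sec:unified}

Two irreducible connections on open subsets of $\PP^1$ are called \emph{equivalent} if they are related by a finite sequence of the operations used in \cite{Ar}. These are M\"obius transformations, tensor products with connections of rank one, and Fourier--Laplace transformations of the middle extension. Connections are taken up to rational gauge transformations, and middle convolutions are composites of these operations.

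The correspondences in \cite{KM} are all obtained from the linear problem of a Painlev\'e equation by such operations. This suggests the following weak requirement.

\medskip\noindent
\textbf{Definition.} A Saito structure \emph{realizes PI} if, at some point, its connection \eqref{eq:birk} has an irreducible constituent equivalent to $d\Psi/dy=A\Psi$ for some value of $(\tau,q,p)$.
\medskip

We attach an invariant to an exponential factor $\phi$ of a connection at a point of $\PP^1$. Let $\C((s))$ be the field generated by $\phi$ over the local field of that point, and let $\Gamma$ be the Galois group. For $k\ge0$ put
\[
 \Gamma_k=\{\sigma\in\Gamma:\ \sigma\phi-\phi\in s^{-k}\C[[s]]\}.
\]
We say that $\phi$ has property (P) if
\[
 |\Gamma_4|=1\qquad\text{and}\qquad|\Gamma_5|\equiv\pm2\pmod5 .
\]

\begin{lemma}\label{lem:P}
If an irreducible connection has an exponential factor with property {\rm(P)}, then so does every equivalent connection.
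\end{lemma}

The proof is given in Appendix~\ref{app}.

\begin{theorem}\label{thm:seven}
The least dimension of a Saito structure realizing PI is seven.
\end{theorem}

\begin{proof}
The system $d\Psi/dy=A\Psi$ has the exponential factor $\frac25y^{5/2}+\tau y^{1/2}$ at $\infty$. So it is irreducible, and this factor has $|\Gamma_4|=1$ and $|\Gamma_5|=2$.

For the structures of Theorem~\ref{thm:PI}, the $\xi$-part of \eqref{eq:Z} is equivalent to this system and is a constituent of \eqref{eq:okubo}. Its Laplace transform is therefore a constituent of \eqref{eq:birk}. So dimension seven is attained.

Conversely, suppose that a structure of dimension $N$ realizes PI. By Lemma~\ref{lem:P}, the connection \eqref{eq:birk} has an exponential factor with property (P). This factor is one of the $\phi_i$ at $z=0$, and $n_i\le N$. Since $z\phi_i$ is holomorphic in $s_i$, every difference $\sigma\phi_i-\phi_i$ has a pole of order less than $n_i$. As $\Gamma_5\ne\Gamma_4$, we get $n_i\ge6$. If $n_i=6$, then $\Gamma_5=\Gamma$ has order $6\not\equiv\pm2\pmod5$. Hence $N\ge n_i\ge7$.
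\end{proof}

\begin{corollary}
All solutions to PI, and generic solutions to PII--PVI, correspond to regular solutions to the seven-dimensional extended WDVV equation with $w_1=w_2$ and $w_3=\dots=w_7$. In no smaller dimension is PI realized.
\end{corollary}

\begin{proof}
For PI, apply Theorems~\ref{thm:PI} and~\ref{thm:seven}. For the other equations, \cite[Theorem 5.4]{KM} gives regular data $(T,\Omega,B,v)$ of size four, with $B=\diag(\lambda,\lambda,0,0)$ and $vB=0$. Take three new variables $u_1,u_2,u_3$, distinct from each other and from the eigenvalues of $T$. Apply Lemma~\ref{lem:prim} to
\[
 T\oplus\diag(u_i),\qquad \Omega\oplus\diag(-du_i),\qquad B\oplus0,\qquad (v,1,1,1).
\]
The rank two system \eqref{eq:Z} is unchanged.
\end{proof}

\begin{remark}
Ramified coverings are not among our operations, and they do not preserve (P). Thus Theorem~\ref{thm:seven} says nothing about solutions to PI which occur, after such a covering, on special subvarieties of larger isomonodromic families.
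\end{remark}

\appendix
\section{Exponential factors under the Fourier--Laplace transformation}\label{app}

We prove Lemma~\ref{lem:P}. The groups $\Gamma_k$ are not affected by a M\"obius transformation. A twist adds to $\phi$ an element of the local field, and does not affect them either.

For the Fourier--Laplace transformation we use the stationary phase formula (\cite{Fa,Sab2}; see also \cite[\S2]{Do}), in the following form. Let $\phi\in\C((s))$ be a ramified exponential factor of an irreducible connection in the variable $x=x(s)$, and put $y=d\phi/dx$. Then, up to the sign convention for $y$, the transform has the exponential factor
\[
 \hat\phi=\phi-xy
\]
at the point $y(0)$. Here $\hat\phi$ is taken modulo $\C[[s]]$ and is regarded as a Puiseux series through $y=y(s)$. Let $\hat\Gamma$ be the Galois group of $\C((s))$ over the local field at $y(0)$, and define $\hat\Gamma_k$ by means of $\hat\phi$. We identify $\Gamma$ and $\hat\Gamma$ with groups of roots of unity through their action on $s$ modulo $s^2$.

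Assume that $\phi$ has property (P). Translating $x$ adds a multiple of $y$ to $\hat\phi$. Subtracting a multiple of $x$ from $\phi$ translates $y$ and leaves $\hat\phi$ unchanged. Neither changes any of the groups. So we may assume that $x$ and $y$ have non-zero orders $e$ and $\hat e$ in $s$. Then $|\Gamma|=|e|$ and $|\hat\Gamma|=|\hat e|$. Let $m$ be the order of the pole of $\phi$. We have $m\ge5$, because $\Gamma_5\ne\Gamma_4$. From $d\phi=y\,dx$ and $d\hat\phi=-x\,dy$ we see that $m=-e-\hat e$, and that $\hat\phi$ also has a pole of order $m$.

We claim that $\Gamma_k=\hat\Gamma_k$ for $k<m$. Let $\sigma\in\Gamma_k$. Since $\sigma y-y=d(\sigma\phi-\phi)/dx$, we have $\sigma y/y\in1+s^{m-k}\C[[s]]$. Hence there is an automorphism $\theta$ of $\C((s))$ with
\[
 \theta s/s\in1+s^{m-k}\C[[s]],\qquad \theta\sigma y=y .
\]
Then $\hat\sigma=\theta\sigma$ belongs to $\hat\Gamma$ and gives the same root of unity as $\sigma$. Moreover
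\[
 \hat\sigma\hat\phi-\hat\phi=\theta(\sigma\phi-\phi)+(\theta\phi-\phi)-y(\theta x-x),
\]
and each of the three terms has a pole of order at most $k$. Thus $\Gamma_k\subset\hat\Gamma_k$. The situation is symmetric in $\phi$ and $\hat\phi$, which proves the claim.

In particular $\hat\Gamma_4$ is trivial, so that $\hat\phi$ generates $\C((s))$ over the new local field. If $m>5$, then also $\hat\Gamma_5=\Gamma_5$. If $m=5$, then $\Gamma_5=\Gamma$ and $\hat\Gamma_5=\hat\Gamma$, so that
\[
 |\hat\Gamma_5|=|5+e|\equiv\pm|\Gamma_5|\pmod5 .
\]
In both cases $\hat\phi$ has property (P). The inverse transformation differs only by a change of sign of the variable. This completes the proof. \qed

\end{document}
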